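# On the prediction time of cloned dynamical systems and their linear operations

Claude

*Autonomous unpublished manuscript*

**Abstract** The prediction time of $n$ clones of a chaotic system is determined without assuming linear error growth. For observation error $\delta$ and tolerance $\Delta$, the longest time for which one of $n$ forecasts can follow the truth is asymptotically $\min_k[\ln n+D_k\ln(\Delta/\delta)]/h_k$, where $h_k$ and $D_k$ are the entropy and dimension along the $k$-th strong unstable manifold. This is proved for every ergodic measure of positive entropy when $n$ grows like a power of $1/\delta$, and also for smaller $n$ when $h_1>0$. If $h_1>0$, the ensemble mean has prediction time $\lambda_1^{-1}\ln(\Delta/\delta)$ however large $n$ is. For a class of systems that includes the Lorenz equations, convex weights chosen in hindsight do no better, to leading order, than the best member.

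## 1 Introduction

Let the true state follow

$$\dot X=f(X),\qquad X\in R^m, \tag{1}$$

where $f$ is $C^2$. Write $\phi^t$ for the flow and $F=\phi^1$. Let $\mu$ be an ergodic invariant probability measure with compact support $\Lambda$ and positive entropy. After a change of the time unit, $\mu$ is ergodic for $F$ (Pugh and Shub 1971). Only a neighbourhood of $\Lambda$ matters, so we cut $f$ off outside a large ball. Then $F$ has bounded first and second derivatives and may be regarded as a diffeomorphism of a torus. Neither hyperbolicity nor mixing is assumed.

By the multiplicative ergodic theorem (Oseledec 1968, Ruelle 1979), almost every $x$ has an invariant splitting $R^m=\bigoplus_iE_i(x)$ with Lyapunov exponents $\lambda_1>\lambda_2>\cdots$ of multiplicities $m_i$. Let $\lambda_1,\dots,\lambda_u$ be the positive ones. For $1\le k\le u$ the strong unstable manifold is

$$W^k(x)=\Big\{x':\ \limsup_{j\to\infty}\tfrac1j\ln|F^{-j}x'-F^{-j}x|\le-\lambda_k\Big\}. \tag{2}$$

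We use three known results, each valid for almost every $x$.

**(A)** (Barreira and Pesin 2007.) For each $\epsilon>0$ there are norms $\|v\|_x=\max_i\|v_i\|_x$, where $v_i$ is the component of $v$ in $E_i(x)$, and a measurable function $\ell\ge1$, such that

$$\ell(F^{\pm1}x)\le e^\epsilon\ell(x),\qquad |v|\le\|v\|_x\le\ell(x)|v|,\qquad e^{\lambda_i-\epsilon}\|v_i\|_x\le\|DFv_i\|_{Fx}\le e^{\lambda_i+\epsilon}\|v_i\|_x .$$

**(B)** (Ledrappier and Strelcyn 1982, Ledrappier and Young 1985.) There is a measurable partition $\xi_k$, refined by $F^{-1}\xi_k$, whose atom $\xi_k(x)$ is a relatively compact neighbourhood of $x$ in $W^k(x)$. The atoms $(F^N\xi_k)(x)$ increase to $W^k(x)$, and $\limsup_j\frac1j\ln\operatorname{diam}F^{-j}(\xi_k(x))\le-\lambda_k$. In particular $F^{-N}\xi_k$ increases to the partition into points.

**(C)** (Ledrappier and Young 1985.) Let $\mu_x^k$ be the conditional measures of $\mu$ on $\xi_k$, and let $h_k=H(F^{-1}\xi_k|\xi_k)$. The limit $D_k=\lim_{r\to0}\ln\mu^k_x(B(x,r))/\ln r$ exists and is constant, and

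$$D_k=\sum_{i\le k}\gamma_i,\qquad h_k=\sum_{i\le k}\gamma_i\lambda_i,\qquad 0\le\gamma_i\le m_i. \tag{3}$$

The entropy of $\mu$ is $h_u$. For a Sinai–Ruelle–Bowen (SRB) measure, $\gamma_i=m_i$. Euclidean balls may be used here, because leaf distance and Euclidean distance are equivalent on $\xi_k(x)$.

Wang (2013) considered a fixed number $n$ of clones $\dot x_i=f(x_i)$. He argued from the Jacobian that $y=\sum c_ix_i$ inherits the exponents of equation (1), so that the ensemble mean has prediction time $\lambda_1^{-1}\ln(\Delta/\delta)$. That argument assumes linear error growth. Nonlinear growth was studied by Ding and Li (2007), ensembles drawn from the attractor by Smith (1995), and the initial precision needed to reach a given horizon by Kim (2026). The picture of a chaotic flow consuming the information in its initial state goes back to Shaw (1981) and Farmer (1982).

The closest rigorous results concern sets of orbits that stay together. Katok (1980) and Brin and Katok (1983) treated a fixed distance, and Thieullen (1991) an exponentially shrinking one. Dong and Qiao (2024) computed the measure of Bowen balls of exponentially small radius for hyperbolic measures. Ben Ovadia (2024) computed the leafwise measure of tubes between two consecutive unstable foliations, in a restricted range of eccentricities. The forecast problem has two separate scales, $\delta$ and $\Delta$, and involves all the positive exponents at once. Theorem 1 solves it, in the sense of convergence in probability, for all lead times of order $\ln(1/\delta)$ and with zero exponents allowed. To our knowledge this law is new.

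## 2 The prediction time of independent and associated clones

The initial state $X=X(0)$ has law $\mu$. It is observed as $Z=X+\delta\omega$, where $\omega$ is independent of $X$ and has a fixed probability density $p$. Let $\mu_Z$ be the conditional law of $X$ given $Z$.

A *forecast* is any continuous path $y(t)$ that is a measurable function of $Z$ and of auxiliary randomness independent of $(X,\omega)$. It need not solve equation (1). Its prediction time is

$$T_p(y)=\inf\{t\ge0:\ |y(t)-X(t)|>\Delta\}.$$

We let $\delta\to0$, put $L=\ln(1/\delta)$, and assume

$$\Delta\to0,\qquad \frac{\ln(1/\Delta)}L\to b\in[0,1),\qquad \frac{\ln n}L\to a\in[0,\infty). \tag{4}$$

The tolerance may tend to zero arbitrarily slowly. "Typically" means with probability tending to 1, and $\sim$ means that the ratio tends to 1 in probability. With $h_0=D_0=0$, define

$$T_*=\min_{k:\,h_k>0}\frac{\ln n+D_k\ln(\Delta/\delta)}{h_k}, \tag{5}$$

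$$K(\tau,b)=\sum_{i\le u}\gamma_i(\lambda_i\tau-1+b)^+=\max_{0\le k\le u}\,[\tau h_k-(1-b)D_k]. \tag{6}$$

**Theorem 1:** Assume (4).

(i) For any $n$ forecasts and any $\eta>0$, typically $\max_iT_p(y_i)\le(1+\eta)T_*$.

(ii) Let $x_1,\dots,x_n$ be clones whose initial values are drawn independently from $\mu_Z$. If $a>0$ or $h_1>0$, then $\max_iT_p(x_i)\sim T_*$.

(iii) For $\tau>0$ let $M=\mu_Z\{x:\ |\phi^sx-X(s)|\le\Delta\text{ for }0\le s\le\lfloor\tau L\rfloor\}$. Then $-L^{-1}\ln M\to K(\tau,b)$ in probability.

**Proof:**

Put $t=\lfloor\tau L\rfloor$, $K=K(\tau,b)$ and $\tau_*=\lim T_*/L>0$. By (6), $K>a$ when $\tau>\tau_*$, and $K<a$ when $\tau<\tau_*$ and $a>0$.

Put $\kappa_k=\lambda_{k+1}$ for $0\le k<u$ and $\kappa_u=0$. Let $W^0(x)=\{x\}$ and let $\xi_0$ be the partition into points. For a partition $\mathcal P$ write $\mathcal P_r^s=\bigvee_{r\le j<s}F^{-j}\mathcal P$. The number $\epsilon>0$ is small, and in particular $4\epsilon<\lambda_k-\kappa_k$ for $1\le k\le u$. Constants in $O(\epsilon)$ depend only on the system, $\tau$ and $b$.

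Step 1 contains standard orbit estimates. Steps 2 and 3 prove (i). Steps 4 and 5 give a matching entropy bound, and Step 6 deduces (ii) and (iii).

*Step 1. The distance between two orbits.*

Let $v_j=F^jx'-F^jx$ and $d_j=|v_j|$. After multiplying $\ell$ by a constant, the following holds. If $d_j\le1/\ell(F^jx)$ for $0\le j<s$, then for $0\le j\le s$ and $1\le k\le u$,

$$d_j\le\ell(x)d_0e^{(\lambda_1+2\epsilon)j}, \tag{7}$$

$$d_j\le\max\big\{\ell(x)d_0e^{(\kappa_k+2\epsilon)j},\ \ell(F^sx)d_se^{-(\lambda_k-2\epsilon)(s-j)}\big\}. \tag{8}$$

To see this, use the norms in (A). Since $|v_{j+1}-DFv_j|\le Cd_j^2$, the choice of the constant makes $\|v_{j+1}-DFv_j\|$ as small a multiple of $\|v_j\|$ as we wish. This gives (7).

Write $v=v^++v^-$, with $v^+$ the component in $E_1\oplus\dots\oplus E_k$. Then $\|v_{j+1}^-\|\le e^{\kappa_k+2\epsilon}\|v_j\|$. If $\|v_j^+\|\ge\|v_j^-\|$, then also $\|v_{j+1}^+\|\ge e^{\lambda_k-2\epsilon}\|v_j\|$. Hence the inequality $\|v_j^+\|\ge\|v_j^-\|$ persists once it holds. If it holds at time $j$, we get the second term of (8). If it fails, it has failed at all earlier times, and we get the first.

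We record two consequences. By induction on $j$, (7) holds up to time $s$ whenever $\ell(x)^2d_0e^{(\lambda_1+3\epsilon)s}\le1$. So if $\tau<(1-b)/\lambda_1$, there is $\eta>0$ such that typically

$$\sup_{0\le s\le t}|\phi^sx'-X(s)|\le\delta^{\,b-1+2\eta}|x'-X|\quad\text{for all }x'\text{ with }|x'-X|\le\delta^{1-\eta}. \tag{9}$$

Next, for almost every $x$ and $1\le k\le u$,

$$|F^{-j}x'-F^{-j}x|\le e^{-\beta j}\ \text{ for all }j\ge0,\text{ with }\beta>\kappa_k,\quad\text{implies}\quad x'\in W^k(x). \tag{10}$$

Indeed, take any small $\epsilon$ with $\kappa_k+3\epsilon<\beta$. The distances are below $1/\ell(F^{-j}x)$ for all $j$ from some $J$ on. Apply (8) between the times $-N$ and $-J$ and let $N\to\infty$. The first term tends to zero, so the distance at time $-j$ is at most $e^{-(\lambda_k-2\epsilon)(j-J)}$. Now let $\epsilon\to0$.

*Step 2. Counting on an unstable manifold.*

Fix $k\ge1$. We claim that there are $\rho>0$ and sets $G_N$ with $\mu(G_N)\to1$ that have the following property for large $N$. If $S\subset G_N\cap\xi_k(x)$ and

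$$\frac1N\sum_{0\le j<N}|F^jx'-F^jx''|\le\rho\qquad\text{for all }x',x''\in S,$$

then $S$ meets at most $e^{\epsilon N}$ atoms of $F^{-N}\xi_k$, and each of these has $\mu_x^k$-measure at most $e^{-N(h_k-\epsilon)}$. The argument adapts the Hamming count of Katok (1980).

Inside each atom of $\xi_k$, number the atoms of $F^{-1}\xi_k$ in order of decreasing conditional measure. Let $\mathcal R=\{R_1,R_2,\dots\}$ be the partition by this number. An atom numbered $i$ has conditional measure at most $1/i$, so $\sum_i\mu(R_i)\ln i\le h_k$ and $H(\mathcal R)<\infty$. Moreover $F^{-N}\xi_k=\xi_k\vee\mathcal R_0^N$.

Choose compact sets $C_i\subset R_i$, $i\le J$, with union $C$. Let $\mathcal R'$ consist of $C$ and the sets $R_i\setminus C$. By dominated convergence, $H(\mathcal R')<\epsilon/4$ if $\mu(C)$ is close enough to 1. Let $\rho_1>0$ be a lower bound for the distances between the $C_i$.

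By the Shannon–McMillan theorem, some $e^{\epsilon N/2}$ atoms of $(\mathcal R')_0^N$ cover a set of measure tending to 1. By Birkhoff's theorem, $-\frac1N\ln\mu_x^k((F^{-N}\xi_k)(x))\to h_k$. Let $G_N$ be the part of that set on which the last expression is at least $h_k-\epsilon$.

Two points of $S$ in one atom of $(\mathcal R')_0^N$ have $\mathcal R$-names that differ in at most $N\rho/\rho_1$ places, and in those places both symbols are at most $J$. So each such atom contributes at most $\sum_{i\le N\rho/\rho_1}\binom NiJ^i$ names. This is at most $e^{\epsilon N/2}$ for small $\rho$, which proves the claim.

*Step 3. The upper bound on the prediction time.*

For a path $y$, let $S(y)$ be the set of $x$ with $\frac1t\sum_{j<t}|F^jx-y(j)|\le\Delta$. When $b>0$ we also require $|F^tx-y(t)|\le\Delta$. We show that for each $\eta>0$ there are events $G$, determined by $(X,Z)$, such that for small $\delta$

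$$P(G)\ge1-\eta,\qquad P\big(G\cap\{X\in S(y)\}\big)\le e^{-(K-\eta)L}\quad\text{for every forecast }y. \tag{11}$$

This is trivial if $K=0$. Otherwise let $k\ge1$ attain the maximum in (6). Let $U$ be the set of $x\in G_t$ such that

$$\mu^k_x(B(x,\delta))\ge\delta^{D_k+\epsilon}\qquad\text{and, if }b>0,\qquad\mu^k_{F^tx}(B(F^tx,2\Delta))\le\delta^{bD_k-\epsilon}.$$

By (C) and invariance, $\mu(U)\to1$. For a large constant $R$, the event $G=\{X\in U,\ |\omega|\le R,\ p(\omega)\le R\}$ has probability at least $1-\eta$.

For any fixed path $y$, Step 2 applies to $U\cap S(y)\cap\xi_k(x)$ once $2\Delta\le\rho$. The map $F^t$ carries the conditional measures on $F^{-t}\xi_k$ to those on $\xi_k$. So in each atom of $F^{-t}\xi_k$ that meets this set, $S(y)$ has relative measure at most $\delta^{bD_k-\epsilon}$. For $b=0$ that bound is trivial. Hence

$$\mu_x^k(U\cap S(y))\le e^{-t(h_k-2\epsilon)}\delta^{bD_k-\epsilon}. \tag{12}$$

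Now condition on the auxiliary randomness, so that the forecast is a function $y_z$ of the observed value $z$, and on the atom $\xi_k(X)=\xi_k(x)$. The conditional probability of the event in (11) is at most

$$R\delta^{-m}\int_{\{z:\ \operatorname{dist}(z,\,U\cap\xi_k(x))\le R\delta\}}\mu_x^k(U\cap S(y_z))\,dz .$$

There are at most $\delta^{-D_k-\epsilon}$ disjoint $\delta$-balls centred in $U\cap\xi_k(x)$. The domain of integration therefore has volume $O(\delta^{m-D_k-\epsilon})$. With (12) this gives the bound $e^{-(K-O(\epsilon))L}$, and (11) follows.

If $T_p(y_i)>t$, then $X\in S(y_i)$. Thus

$$P\big(\max_iT_p(y_i)>t\big)\le\eta+ne^{-(K-\eta)L}.$$

Since $K>a$ for $\tau>\tau_*$ and $\eta$ is arbitrary, (i) is proved.

Applying (11) to one clone drawn from $\mu_Z$ gives $E[1_GM]\le e^{-(K-\eta)L}$. By Markov's inequality,

$$\text{for every }\eta>0,\text{ typically }-\ln M\ge(K-\eta)L. \tag{13}$$

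*Step 4. The information produced in one time step.*

In this step and the next, $0<b<1$. Put $\Theta=\tau+2/\lambda_u$ and assume $2\epsilon\Theta<1-b$.

We first build a partition as in Mañé (1981). Let $\Gamma=\{\ell\le\ell_0\}$ have positive measure, and let $\Gamma_N$ be its part with first return time $N$. Put $A=e^\epsilon\max(1,\operatorname{Lip}F)$. Cut $\Gamma_N$ into $O((\ell_0A^N)^m)$ pieces of diameter at most $\ell_0^{-1}A^{-N}$, and add $\Lambda\setminus\Gamma$ as one more atom. This partition has finite entropy because $\sum N\mu(\Gamma_N)=1$. Refine it by a finite partition whose diameter is below the numbers $\rho$ of Step 2 for all $k$, and call the result $\mathcal P$.

Let $\mathcal Q_r$ be a grid of cubes of diameter $r$, and put $\mathcal Q=\mathcal Q_\delta$. Typically $x=X$ satisfies, for all $s$,

$$x'\in(\mathcal Q\vee\mathcal P_0^s)(x)\quad\Longrightarrow\quad d_j\le1/\ell(F^jx)\ \text{ for }0\le j\le s. \tag{14}$$

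Indeed, $d_j\ell(F^jx)$ grows by a factor at most $A$ per step. After a visit to $\Gamma_N$ at a time before $s$, it therefore stays at most 1 up to and including the next visit to $\Gamma$. Up to the first visit, at time $j_0(x)$, it is at most $\delta\ell(x)A^{j_0(x)}$, which is typically below 1.

For $1\le k\le u$ we also have

$$h_k-2\epsilon\le\liminf_{N}\frac{H(\mathcal P_0^N|\xi_k)}N\le\limsup_N\frac{H(\mathcal P_0^N|\xi_k)}N\le h_k. \tag{15}$$

For the lower bound, Step 2 gives $\mu_x^k(\mathcal P_0^N(x)\cap G_N)\le e^{-N(h_k-2\epsilon)}$, so $H(\mathcal P_0^N|\xi_k)\ge\mu(G_N)N(h_k-2\epsilon)-\ln2$. For the upper bound,

$$H(\mathcal P_0^N|\xi_k)\le H(F^{-N-J}\xi_k|\xi_k)+H(\mathcal P_0^N|F^{-N-J}\xi_k)\le(N+J)h_k+NH(\mathcal P|F^{-J}\xi_k),$$

and $H(\mathcal P|F^{-J}\xi_k)\to0$ as $J\to\infty$ by (B). For $k=0$, (15) is trivial.

Put $e_s=H(F^{-s}\mathcal P|\mathcal Q\vee\mathcal P_0^s)$. The key claim is that, for $0\le k\le u$ and $\sigma>0$,

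$$\sigma(\kappa_k+2\epsilon)<1\quad\Longrightarrow\quad\limsup_{\delta\to0}e_{\lfloor\sigma L\rfloor}\le h_k. \tag{16}$$

The idea is that, until the $(k+1)$-th direction has had time to grow, the remaining uncertainty lies along $W^k$. Tong (2026) uses transversely shrinking cells in a related way for the entropy formula.

Let $s=\lfloor\sigma L\rfloor$ and $\mathcal F=F^s(\mathcal Q\vee\mathcal P_0^s)$, so that $e_s=H(\mathcal P|\mathcal F)$. Choose an atom of $\mathcal F$ according to $\mu$, draw two independent points $w,w'$ from $\mu$ conditioned on it, and let $\nu_\delta$ be their joint law. Pass to a sequence that realizes the upper limit in (16) and along which $\nu_\delta\to\nu$ weakly. All marginals equal $\mu$. Approximating indicators by continuous functions in $L^1(\mu)$ therefore gives $\nu_\delta(B\times B)\to\nu(B\times B)$ for every Borel set $B$.

Suppose $k\ge1$. By (14) and (8), typically

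$$|F^{-j}w'-F^{-j}w|\le\max\big\{\ell(F^{-s}w)\,\delta e^{(\kappa_k+2\epsilon)s},\ e^{-(\lambda_k-2\epsilon)j}\big\},\qquad0\le j\le s .$$

The first term tends to zero in probability. So $\nu$-almost surely the distance is at most $e^{-(\lambda_k-2\epsilon)j}$ for all $j\ge0$, and $w'\in W^k(w)$ by (10). For $k=0$ the same conclusion, $w'=w$, follows from (7).

Fix a small $\eta>0$. We have

$$H(\mathcal P_0^J|\xi_k)=\sum_{N<J}H(\mathcal P|\mathcal P_{-N}^0\vee F^N\xi_k).$$

By (15), infinitely many terms of this series are below $h_k+\eta$. By (B), we can choose such a term with $N$ so large that $\nu\{w'\in(F^N\xi_k)(w)\}>1-\eta$. By martingale convergence there is a finite partition $\mathcal A$, coarser than $F^N\xi_k$, with $H(\mathcal P|\mathcal P^0_{-N}\vee\mathcal A)<h_k+\eta$.

For small $\delta$ in our sequence, $\sum_{B\in\mathcal A}\nu_\delta(B\times B)>1-\eta$. On each atom of $\mathcal F$, guess the most probable element of $\mathcal A$. Since $\max_iq_i\ge\sum_iq_i^2$ for any probability vector $q$, the set $V$ on which the guess is wrong has $\mu(V)<\eta$. Outside $V$, $\mathcal F$ refines $\mathcal P_{-N}^0\vee\mathcal A$ once $s\ge N$. Conditioning on $\{V,V^c\}$ gives

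$$e_s\le H(\mathcal P|\mathcal P^0_{-N}\vee\mathcal A)+H(\{V,V^c\})-\int_V\ln\mu(\mathcal P(x))\,d\mu(x).$$

The last two terms tend to zero with $\eta$, uniformly in $\delta$, because $H(\mathcal P)<\infty$. This proves (16).

*Step 5. The information needed to follow the orbit up to time $t$.*

Put $\mathcal Q'=F^{-t}\mathcal Q_{\delta^b}$ and $\mathcal C=\mathcal P_0^t\vee\mathcal Q'$. We show that

$$\limsup_{\delta\to0}L^{-1}H(\mathcal C|\mathcal Q)\le K+O(\epsilon). \tag{17}$$

Let $t'=\lfloor\Theta L\rfloor$. Expanding $H(\mathcal P_0^{t'}\vee\mathcal Q'|\mathcal Q)$ in two ways gives

$$H(\mathcal C|\mathcal Q)=H(\mathcal P_0^{t'}|\mathcal Q)+H(\mathcal Q'|\mathcal Q\vee\mathcal P_0^{t'})-H(\mathcal P_t^{t'}|\mathcal Q\vee\mathcal C). \tag{18}$$

We use one elementary remark. The set $\Lambda$ meets $O(\delta^{-m})$ cubes of either grid. So if some conditioning typically confines a point to boundedly many cubes, the conditional entropy of that grid is $o(L)$.

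The first term of (18) is $\sum_{s<t'}e_s$, with $0\le e_s\le H(\mathcal P)$. For $0<\sigma\le\Theta$, apply (16) with $k$ equal to the number of $i\le u$ such that $\sigma(\lambda_i+2\epsilon)\ge1$. Fatou's lemma and (3) give

$$\limsup L^{-1}H(\mathcal P_0^{t'}|\mathcal Q)\le\sum_{i\le u}\gamma_i\lambda_i\Big(\Theta-\frac1{\lambda_i+2\epsilon}\Big). \tag{19}$$

For the second term, use (14) and (8) with $k=u$ and $s=t'$. On the atom of $\mathcal Q\vee\mathcal P_0^{t'}$ containing $X$, typically

$$d_t\le\max\{\ell(X)\delta e^{2\epsilon t},\ e^{-(\lambda_u-2\epsilon)(t'-t)}\}\le\delta^b.$$

So the second term is $o(L)$.

For the third term put

$$\sigma_k=\max\{1/\lambda_k,\ \tau+b/\lambda_k\},\qquad s_k=\lfloor(\sigma_k+\epsilon)L\rfloor\quad(1\le k\le u),\qquad s_{u+1}=t'.$$

Then $t<s_1<\dots<s_{u+1}$, and the gaps $s_{k+1}-s_k$ are of order $L$. With $\zeta_k=F^{-s_k}\xi_k$, the third term is at least

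$$\sum_{k=1}^uH(\mathcal P_{s_k}^{s_{k+1}}|\mathcal Q\vee\mathcal Q'\vee\mathcal P_0^{s_k})\ \ge\ \sum_{k=1}^u\Big[H(\mathcal P_{s_k}^{s_{k+1}}|\zeta_k)-H(\mathcal Q|\zeta_k)-H(\mathcal Q'|\zeta_k)-H(\mathcal P_0^{s_k}|\zeta_k)\Big].$$

We have $\lambda_k(\sigma_k+\epsilon)>1$ and $\lambda_k(\sigma_k+\epsilon-\tau)>b$. By (B) and invariance, the atom $\zeta_k(X)$ typically has diameter below $\delta$, and its image under $F^t$ has diameter below $\delta^b$. Hence $H(\mathcal Q|\zeta_k)$ and $H(\mathcal Q'|\zeta_k)$ are $o(L)$. Also

$$H(\mathcal P_0^{s_k}|\zeta_k)\le\sum_{j=1}^{s_k}H(\mathcal P|F^{-j}\xi_k)=o(L).$$

The remaining entropy equals $H(\mathcal P_0^{s_{k+1}-s_k}|\xi_k)$, which is bounded below by (15). Summing with (3),

$$\liminf L^{-1}H(\mathcal P_t^{t'}|\mathcal Q\vee\mathcal C)\ge\sum_{i\le u}\gamma_i\lambda_i(\Theta-\sigma_i)-O(\epsilon). \tag{20}$$

Since $\sum_i\gamma_i\lambda_i(\sigma_i-1/\lambda_i)=K$, equations (18)–(20) give (17).

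*Step 6. The clones attain the bound.*

First let $0<b<1$ and $\Delta=L\delta^b$. Put $I=-\ln\mu_Z((\mathcal Q\vee\mathcal C)(X))\ge0$. By (14) and (8) with $k=u$ and $s=t$, every point of this atom typically satisfies

$$d_j\le\max\{\ell(X)\delta e^{2\epsilon t},\ \ell(F^tX)\delta^b\},\qquad0\le j\le t.$$

Distances grow by a bounded factor between integer times. So the atom typically lies in the set defining $M$, and then $I\ge-\ln M$. By (13), $E(K-I/L)^+\to0$.

Typically $|X-Z|\le L\delta$, which leaves $O(L^m)$ possible cubes of $\mathcal Q$. Hence $H(\mathcal Q|Z)=o(L)$, and by (17)

$$EI\le H(\mathcal Q|Z)+H(\mathcal C|\mathcal Q)\le(K+O(\epsilon)+o(1))L .$$

It follows that $\limsup E(I/L-K)^+\le O(\epsilon)$. Therefore $\limsup P(-\ln M>(K+\eta)L)\le O(\epsilon)/\eta$ for each $\eta>0$. The variable $M$ does not depend on $\epsilon$, so this upper limit is zero.

For a general tolerance in (4), we have $\Delta\ge L\delta^{b'}$ eventually for every $b'\in(b,1)$. The mass $M$ increases with the tolerance, and $K$ is continuous in $b$. Together with (13), this proves (iii).

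Let $a>0$ and $\tau<\tau_*$. Given $(X,Z)$, the probability that no clone stays within $\Delta$ of the truth up to time $t$ is $(1-M)^n\le e^{-nM}$. By (iii) and $K<a$, $nM\to\infty$ in probability. With (i), this gives (ii). This last step is the random coding argument of Shannon (1959).

Finally let $a=0$ and $h_1>0$. Then $\tau_*=(1-b)/\lambda_1$, because $h_k\le\lambda_1D_k$ with equality for $k=1$. Both $Z-X$ and $Z-x_1(0)$ have the law of $\delta\omega$. So (9) applies to $x_1$ for every $\tau<\tau_*$, and (ii) follows again. ∎

For linear operations with weights chosen in hindsight we need one condition. It says that no orbit in $\Lambda$ is a nontrivial average of orbits in $\Lambda$.

**(R)** If $\nu$ is a probability measure on $\Lambda$, $x\in\Lambda$, and $\int\phi^s\,d\nu=\phi^sx$ for all real $s$, then $\nu$ is the point mass at $x$.

**Theorem 2:** Let $x_1,\dots,x_n$ be clones that are forecasts, and let $y=\sum_ic_ix_i$ with $\sum_ic_i=1$. Let $\Delta$ satisfy (4).

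(i) Suppose $h_1>0$, and let $n$ depend on $\delta$ in any way. Let the real weights $c_i$ be functions of $Z$ and the auxiliary randomness. Suppose that for every $\eta>0$, typically

$$\Big(\sum_i|c_i|\Big)\max_i|x_i(0)-X|\le\delta^{1-\eta}. \tag{21}$$

Then $T_p(y)\sim\lambda_1^{-1}\ln(\Delta/\delta)$.

(ii) Suppose that (R) holds, $b=0$, $n$ satisfies (4), and the clones start in $\Lambda$. Let $\widehat T$ be the supremum of $T_p(y)$ over all nonnegative weights, chosen with full knowledge of the true orbit. For every $\eta>0$, typically $\widehat T\le(1+\eta)T_*$. Under the hypotheses of Theorem 1(ii), $\widehat T\sim T_*$.

**Proof:**

(i) The path $y$ is a single forecast, so the upper bound is Theorem 1(i) with $n=1$. For the lower bound take $\tau<(1-b)/\lambda_1$. Since $\sum|c_i|\ge1$, condition (21) allows us to apply (9) to all the clones at once. Typically, for $0\le s\le\lfloor\tau L\rfloor$,

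$$|y(s)-X(s)|\le\sum_i|c_i|\,|x_i(s)-X(s)|\le\delta^{\,b+\eta}<\Delta .$$

(ii) By (R) and weak compactness, for each $\theta>0$ there are $N$ and $\theta'>0$ such that, for all $\nu$ on $\Lambda$ and all $x\in\Lambda$,

$$\sup_{|s|\le N}\Big|\int\phi^s\,d\nu-\phi^sx\Big|\le\theta'\quad\Longrightarrow\quad\int|x'-x|\,d\nu(x')\le\theta .$$

Let $\tau>\tau_*$ and $t=\lfloor\tau L\rfloor$, and suppose that some nonnegative weights give $T_p(y)>t$. For $N\le j\le t-N$, apply the implication to $x=X(j)$ and to the measure with mass $c_i$ at $x_i(j)$. Once $\Delta\le\theta'$ this gives

$$\sum_ic_i\,\frac1t\sum_{j<t}|x_i(j)-X(j)|\le\theta+\frac{2N\operatorname{diam}\Lambda}t .$$

As $\theta$ is arbitrary, there is a deterministic $\Delta'\to0$ such that $\widehat T>t$ forces $\frac1t\sum_{j<t}|x_i(j)-X(j)|\le\Delta'$ for some $i$. We may take $\Delta'\ge1/L$, so that $\Delta'$ satisfies (4) with $b=0$. Then $X\in S(x_i)$ for the tolerance $\Delta'$, and (11) gives

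$$P(\widehat T>t)\le\eta+ne^{-(K(\tau,0)-\eta)L}.$$

Since $K(\tau,0)>a$, the upper bound follows. The lower bound follows from Theorem 1(ii) by putting all the weight on the best member. ∎

## 3 Conclusion and discussion

Take $c_i=1/n$ in Theorem 2(i), with members within $O(\delta)$ of the truth. Letting $b$ range over $(0,1)$ shows that, for $t=\tau L$ with $0<\tau<1/\lambda_1$,

$$\frac1t\ln\frac{\max_{s\le t}|y(s)-X(s)|}{\delta}\to\lambda_1\quad\text{in probability}.$$

The error of the ensemble mean thus grows at the rate $\lambda_1$ in the nonlinear system, whatever the size of the ensemble. This proves the prediction time proposed by Wang (2013) without linearization and without fixing $n$. Theorem 1(i) adds that no nonlinear processing of the same observation lasts longer.

The hypothesis $h_1>0$ holds for every SRB measure, and it cannot be dropped. Append to equation (1) a scalar equation $\dot w=\lambda_0w$ with $\lambda_0>\lambda_1$, and keep the measure at $w=0$. The maximal exponent becomes $\lambda_0$. Clones drawn from $\mu_Z$ have $w=0$, however, so they outlast $\lambda_0^{-1}\ln(\Delta/\delta)$ by a factor of at least $\lambda_0/\lambda_1$ asymptotically.

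The ensemble itself lasts longer than its mean. For an SRB measure, list the positive exponents with multiplicity as $\chi_1\ge\chi_2\ge\cdots$. Equation (5) becomes

$$T_*=\min_k\frac{\ln n+k\ln(\Delta/\delta)}{\chi_1+\dots+\chi_k}. \tag{22}$$

For $n=1$ this is the classical formula. As $\ln n$ increases, the slope of $T_*$ falls from $1/\chi_1$ (when $\chi_1$ is simple) to the reciprocal of the Kolmogorov–Sinai entropy. Extending the prediction time by any fixed factor requires a number of members that is a power of $1/\delta$, and equation (6) gives the exact power.

Condition (R) holds when $\Lambda$ lies on an ellipsoid, by strict convexity. It also holds for the Lorenz equations

$$\dot X_1=10(X_2-X_1),\qquad\dot X_2=28X_1-X_2-X_1X_3,\qquad\dot X_3=X_1X_2-\tfrac83X_3 .$$

Suppose that the $\nu$-average of the orbits is a solution. Averaging the third equation gives $\operatorname{Cov}(X_1,X_2)=0$ at all times. The first equation then gives $\frac d{ds}\operatorname{Var}X_1=-20\operatorname{Var}X_1$. This variance is bounded for all real $s$, so it vanishes. Hence $X_1$ and $X_2=X_1+\dot X_1/10$ equal their means. The deviation of $X_3$ from its mean then solves $\dot w=-\frac83w$ and is bounded, so it vanishes too.

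For the SRB measure of the Lorenz attractor (Tucker 2002), with $b=0$ and clones drawn from $\mu_Z$, the best member and the best convex combination therefore both last $\lambda_1^{-1}\ln(n\Delta/\delta)$ to leading order. Under (21), the ensemble mean lasts $\lambda_1^{-1}\ln(\Delta/\delta)$.

These results concern the leading order in $\ln(1/\delta)$. They do not exclude gains of lower order, or the reduction of mean square error that averaging gives after predictability has been lost. When $a=0$ and $h_1=0$, Theorem 1 gives only an upper bound on the prediction time. Weights of both signs chosen in hindsight are not treated.
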